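# Dynamic Subtree Mode Below the Linear Trade-off

Claude

*Autonomous unpublished manuscript*

## Abstract

Finding a most frequent color below a node of a leaf-colored tree is easy for static trees, but much harder when leaves can be recolored. For this problem, Dynamic Subtree Mode (DSM), Zhou et al. recently obtained query time $\tilde O(n^\alpha)$ and update time $\tilde O(n^{1-\alpha})$. They also excluded polynomial improvements under the Online Matrix-Vector Multiplication (OMv) conjecture.

We improve both bounds by more than any polylogarithmic factor. For every fixed $\alpha\in(0,1)$, we give a deterministic linear-space data structure with worst-case query time $n^\alpha/2^{\Omega(\sqrt{\log n})}$, amortized update time $n^{1-\alpha}/2^{\Omega(\sqrt{\log n})}$, and construction time $n^{1+o(1)}$. We also prove the converse of the known lower bound: a polynomial improvement exists *if and only if* the OMv conjecture is false. Finally, when subtrees can be moved, we raise the conditional lower bound for combinatorial data structures from $n^{2/3-o(1)}$ to $n^{1-o(1)}$.

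## 1 Introduction

The *mode* of a multiset is an element of largest multiplicity. Unlike a sum or a maximum, the mode of a union cannot be recovered from the answers for its parts. This makes it difficult to index data for mode queries, whether the queried parts are ranges of an array, paths of a tree, or subtrees of a hierarchy.

Updates add to the difficulty. For Dynamic Range Mode (DRM), the best combinatorial bound is $O(n^{2/3})$ per operation [EHMS18], and it is conditionally optimal [JX22]. Zhou, Bals, Chakraborty, Loukides, Pissis, and Sadakane [ZBC+26] showed that subtrees are easier than ranges. We revisit the two problems they introduced.

### 1.1 The Dynamic Subtree Mode

> **Problem (DSM).** Maintain a rooted $n$-node tree $\mathcal T$ with leaf colors from a set $\Delta$ under:
>
> ▷ **Query.** Report a most frequent leaf color below a given node.
>
> ▷ **Update.** Assign a new color to a given leaf.

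**Motivation.** For each $\alpha\in[0,1]$, Theorem 4.1 of [ZBC+26] gives query time $\tilde O(n^\alpha)$ and update time $\tilde O(n^{1-\alpha})$, with linear space and construction time. To our knowledge, this is the state of the art. Their Theorem 4.2 shows that a polynomial improvement would refute the OMv conjecture. Two questions remain:

- **(Q1)** *Can the product of the query and update times be smaller than $n$ by more than polylogarithmic factors?*
- **(Q2)** *Is OMv the only obstacle to a polynomial improvement?*

### 1.2 The Fully Dynamic Subtree Mode

> **Problem (FDSM).** Support the DSM operations, insertions and deletions of leaves, and:
>
> ▷ **Link-Cut Update.** Move the subtree of a non-root node under a node outside that subtree.

**Motivation.** Theorem 7.1 of [ZBC+26] supports queries and link-cut updates in $\tilde O(|\Delta|)$ time, which can be as large as $\tilde O(n)$. Their conditional lower bound for combinatorial data structures is only $n^{2/3-o(1)}$.

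- **(Q3)** *Is the linear dependence on $|\Delta|$ necessary?*

### 1.3 Contributions

**1.** *A Faster Trade-off for DSM.* For every fixed $0<\alpha<1$, we reduce both the query time and the update time by a factor $2^{\Omega(\sqrt{\log n})}$, deterministically and in $O(n)$ space. This answers Q1. In exchange, the update bound is amortized and construction takes $n^{1+o(1)}$ time instead of $O(n)$. The data structure uses fast matrix multiplication, and the gain is purely asymptotic. See Section 4.

**2.** *Equivalence with OMv.* Any truly subcubic OMv algorithm yields a polynomial improvement for DSM at every $0<\alpha<1$. This answers Q2. In the cell-probe model, we obtain a polynomial improvement unconditionally. See Section 5.

**3.** *Tight Hardness of FDSM.* For every polynomial number of colors, a polynomial improvement over $\tilde O(|\Delta|)$ gives a truly subquadratic algorithm for Orthogonal Vectors. If the improvement is combinatorial, it refutes the combinatorial $k$-Clique hypothesis for some $k$. This conditionally answers Q3. See Section 6.

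Section 2 discusses earlier work, Section 3 collects the tools we use, and Section 7 lists open problems.

## 2 Related Work

**Mode queries.** Krizanc et al. [KMS05] introduced range mode queries. We use their observation that a mode of a union is either a mode of the first part or an element of the second. The split into heavy and light colors, and the LCA closure of a color class, are taken from [ZBC+26]. Algebraic methods solve DRM in $O(n^{0.6524})$ time per operation [GPVX21], which is slower than the $\tilde O(\sqrt n)$ bound known for DSM.

**Online matrix-vector multiplication.** Larsen and Williams [LW17] solve OMv in randomized time $N^3/2^{\Omega(\sqrt{\log N})}$, the best bound we know of. Their algorithm remembers sparse rectangles from earlier queries. Section 4.2 adapts it, using the derandomization technique of Chan and Williams [CW21]. Several fine-grained hypotheses were refuted in 2026, including 3SUM, APSP, and hinted variants of OMv [AV26], as well as the Exponential Time Hypothesis. The OMv conjecture itself remains open; see [AASW26].

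**Reductions to OMv.** Liu [Liu24] proved an equivalence with OMv, and a $2^{\Omega(\sqrt{\log n})}$ speedup, for approximate dynamic vertex cover. Closest to our techniques is the work of Hu and Polak [HP24]. They give a randomized reduction from bounded monotone min-plus OMv to Boolean OMv, and handle min-max products by cutting a sorted vector into chunks. We reuse the chunking idea. Covering near-optimal entries by a few shifted patterns is familiar from min-plus products [BGSV19, CVX23].

The reductions of [HP24] compute an entire product at once. In DSM, exact single queries alternate with single updates, and an update can invalidate many precomputed answers. Section 4.4, our main new step, deals with this.

## 3 Preliminaries

We use the word RAM with $\Theta(\log n)$-bit words and assume that $n$ is sufficiently large. Logarithms are binary, $\tilde O$ hides factors $\log^{O(1)}n$, and constants may depend on $\alpha$. A node counts as its own ancestor. We write $\lambda(v)$ for the number of leaves below $v$, $f_v(c)$ for the number of those with color $c$, and $f(c)$ for the total frequency of $c$.

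*Construction time $Z$ and amortized time $U$* means that, for every $k$, construction and the first $k$ operations in question take $O(Z+kU)$ time together. A randomized data structure must be correct and meet its time bounds on any polynomially long sequence with probability $1-n^{-C}$, for any desired constant $C$.

**Data Structures.** An order-statistic tree on the pairs (color, DFS number) of the leaves supports recoloring and returns $f_v(c)$ in $O(\log n)$ time. It also enumerates any color class in DFS order. Lowest common ancestor (LCA) queries take constant time after linear preprocessing [BF00]. Joining each internal node to a child with the most leaves partitions $\mathcal T$ into *heavy paths* [ST83]. The ancestors of a leaf form top segments of at most $1+\log n$ of these paths.

**Algebraic Tools.** We need two classical results.

**Theorem 3.1** ([Cop82]; see [Wil18] for an exposition). *Over a prime field of size $N^{O(1)}$, an $N\times D$ matrix and a $D\times N$ matrix with $D\le N^{0.1}$ can be multiplied deterministically in $N^2\log^{O(1)}N$ time.*

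**Theorem 3.2** ([AGHP92]). *Given $z$ and $\epsilon>0$, one can deterministically construct, in $(z/\epsilon)^{O(1)}$ time, a multiset $S\subseteq\{0,1\}^z$ of size $O(z^2/\epsilon^2)$ such that $|\sum_{w\in S}(-1)^{\langle w,x\rangle}|\le\epsilon|S|$ for every nonzero $x\in\{0,1\}^z$.*

**Fine-grained Complexity Hypotheses.** In OMv, we receive a Boolean $N\times N$ matrix and then $N$ vectors. Each Boolean product must be output before the next vector is revealed.

**Conjecture 3.3** (OMv [HKNS15]). *OMv has no algorithm with error probability at most $1/3$ and total time $O(N^{3-\varepsilon})$, for any $\varepsilon>0$.*

**Conjecture 3.4** (Combinatorial $k$-Clique; see [ZBC+26]). *For all $k\ge3$ and $\varepsilon>0$, $k$-clique detection in $N$-vertex graphs has no combinatorial $O(N^{k-\varepsilon})$-time algorithm.*

## 4 DSM: A Faster Smooth Trade-off

This section proves our main result.

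**Theorem 4.1.** *For every fixed $0<\alpha<1$, DSM has a deterministic data structure with*

- *worst-case query time $n^\alpha/2^{\Omega(\sqrt{\log n})}$,*
- *amortized update time $n^{1-\alpha}/2^{\Omega(\sqrt{\log n})}$,*
- *construction time $n\cdot2^{O(\sqrt{\log n})}$ and space $O(n)$.*

### 4.1 Proof Overview

The frequencies of the heavy colors at a sample of the nodes form a matrix, which we cut into small square tiles. On all but $O(\log n)$ tiles, a recoloring does nothing or adds $\pm1$ to entire columns. This leads to the following problem.

> **Problem (Shifted Row Maxima, SRM).** Maintain an $r\times r$ matrix $F$ of $O(\log n)$-bit integers under:
>
> ▷ **Query.** Given a row $i$, report a column $c$ maximizing $F[i,c]$.
>
> ▷ **Shift.** Add $1$ to all entries of a given column, or subtract $1$ from them.

Input matrices are never stored. Instead, an oracle returns any current entry in $\tilde O(1)$ time. Throughout, $b$ is a power of two and $r=b^2$. The rows of $F$ are partitioned into *stripes* of $b$ consecutive rows.

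We solve SRM in $\tilde O(r/g)$ time per operation, for a parameter $g$, in three steps. Section 4.2 lists the ones of a sparse Boolean submatrix without reading all of it. Section 4.3 uses this to find large entries in many rows of $F$ at once. Section 4.4 chooses these entries so that shifts rarely invalidate all of a row's candidates. Section 4.5 then returns to the tree.

### 4.2 Listing Ones

**Definition 4.2.** Let $a\ge1$ be a constant integer and $G\ge2$ a power of two. A *$(G,a)$-lister* for a fixed Boolean $b\times r$ matrix $M$ supports $\mathsf{List}(I,J)$, which returns all ones of $M$ in $I\times J$. A row of $I$ is *dense* in this call if it has more than $r/G^a$ ones in $J$. We require construction time $\tilde O(G^abr)$ and amortized time
$$\tilde O\big(br/G+|J|\cdot\#\{\text{dense rows}\}\big)$$
per call. The lister is *compact* if it keeps $O(br/G)$ words between calls and uses $\tilde O(br)$ words during a call.

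**Lemma 4.3.** *There is a constant $\eta>0$ such that deterministic compact $(G,3)$-listers exist whenever $G\le2^{\eta\sqrt{\log b}}$.*

*Proof.* We store fewer than $z=G^2$ rectangles $I_k\times J_k$, initially none. An entry is *covered* if it lies in one of them. We also store the set $O_1$ of covered ones. A call $\mathsf{List}(I,J)$ has three steps.

1. Split $J$ into at most $r/G$ groups of at most $G$ columns. For $i\in I$ and a group $C$, *flag* $(i,C)$ if $\{i\}\times C$ contains an uncovered entry.
2. Read all entries of the flagged pairs, and scan $O_1$. This finds every one in $I\times J$.
3. Let $I'$ be the set of non-dense rows of $I$. If more than $br/G^2$ flagged pairs have their row in $I'$, store the rectangle $I'\times J$ and add its ones to $O_1$.

*Steps 2 and 3.* Each new rectangle covers more than $br/G^2$ new entries, so fewer than $G^2$ rectangles are ever stored. Each contains at most $br/G^3$ ones, so $|O_1|\le br/G$. For small $\eta$ we have $G^3\le b$, and the stored data take $O(G^2r+br/G)=O(br/G)$ words.

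Step 2 reads at most $|J|$ entries per dense row. In the other rows it reads at most $G\cdot br/G^2=br/G$ entries in total, unless a rectangle is added. Calls that add a rectangle cost $\tilde O(G^2br)$ altogether, which we charge to the construction time.

*Step 1.* Define $p_i,p'_c\in\{0,1\}^z$ by $p_i[k]=1$ iff $i\in I_k$, and $p'_c[k]=1$ iff $c\in J_k$. Unused coordinates are zero. Then $(i,c)$ is uncovered iff $p_i\wedge p'_c=0$. Take $S$ from Theorem 3.2 with $\epsilon=1/(4G)$, so that $|S|=O(G^6)$, and put
$$Y(i,C)=\sum_{c\in C}\sum_{w\in S}(-1)^{\langle w,\,p_i\wedge p'_c\rangle}.$$
If all of $\{i\}\times C$ is covered, then $Y(i,C)\le|S|/4$. Otherwise $Y(i,C)\ge3|S|/4$. Since $|Y(i,C)|\le G|S|$, it suffices to compute $Y$ modulo $2^\ell$, where $\ell=O(\log G)$ is minimal with $2^\ell>2G|S|$.

For $T\subseteq[z]$, write $x(T)=\prod_{k\in T}x[k]$. Expanding
$$(-1)^{\langle w,\,p_i\wedge p'_c\rangle}=\prod_k\big(1-2w[k]\,p_i[k]\,p'_c[k]\big)$$
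and dropping multiples of $2^\ell$ gives
$$Y(i,C)\equiv\sum_{|T|<\ell}p_i(T)\cdot\Big((-2)^{|T|}\sum_{w\in S}w(T)\sum_{c\in C}p'_c(T)\Big)\pmod{2^\ell}.$$

This is the product of a $b\times D$ matrix and a $D\times(r/G)$ matrix, where $D\le(z+1)^\ell=2^{O(\log^2G)}$. For small $\eta$, each of $D$, $2^\ell$, and the time to construct $S$ is at most $b^{0.1}$. We build the two factors, reduced modulo $2^\ell$, in $\tilde O(Dr)=\tilde O(br/G)$ time.

The entries of their integer product are below $D2^\ell\le b$, so we may multiply modulo a prime between $b$ and $2b$. We apply Theorem 3.1 with $N=b$ to $r/(Gb)$ pieces, for a total of $\tilde O(br/G)$ time. ∎

### 4.3 Finding Large Entries in Batches

We next pass from Boolean matrices to the matrix $F$ of SRM. A *sweep* consists of one call to the operation $\mathsf{Top}$ below for each stripe.

**Lemma 4.4.** *Let $q\ge2$ be a power of two with $q^{10a}\le b$, and suppose that $(q^{10},a)$-listers exist. Put $m=r/q^{10a}$, and divide the shifts into epochs of length $q^2r$. There is a data structure that fixes a set $B\subseteq[r]^2$ for each epoch, called its band, and supports the following.*

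1. *$\mathsf{Extra}(i)$ returns at most $2r/q$ columns in $O(r/q)$ worst-case time. Every current maximizer $c$ of row $i$ is returned or satisfies $(i,c)\in B$.*
2. *$\mathsf{Top}(I,J)$, for $I$ inside one stripe, returns for each $i\in I$ a set $L_i\subseteq J$ of at most $m$ columns. Whenever $c\in J\setminus L_i$ and $(i,c)\in B$,*
$$|L_i|=m\quad\text{and}\quad F[i,c']\ge F[i,c]\ \text{ for all }c'\in L_i.\tag{1}$$

*The amortized time is $\tilde O(r/q)$ per shift and $\tilde O(r^2/q)$ per sweep. The construction time is $\tilde O(q^{10a+4}r^2)$. With compact listers, the data structure keeps $O(r^2/q)$ words.*

*Proof.* We maintain the net shift $\sigma_c$ of every column. Thus the initial matrix $A[i,c]=F[i,c]-\sigma_c$ is also available through the oracle.

*The band.* At the start of an epoch, we store for each row $i$ its *head*, consisting of $r/q$ columns of largest value. Let $\theta_i$ be the smallest value in the head, and let $\sigma^\circ$ be a copy of $\sigma$. Define
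$$B=\{(i,c):\ \theta_i-2q^3\le A[i,c]+\sigma^\circ_c\le\theta_i\}.$$
The pair $(\theta,\sigma^\circ)$ describes $B$ in $2r$ words and allows membership tests in $\tilde O(1)$ time.

*Extra.* Call a column *wild* once it has received more than $q^3$ shifts in the epoch. There are fewer than $r/q$ wild columns. $\mathsf{Extra}(i)$ returns them together with the head of row $i$.

Some head column is not wild, so the current maximum of row $i$ is at least $\theta_i-q^3$. Consider a maximizer that is not returned. It is not wild, so its value at the start of the epoch was at least $\theta_i-2q^3$. It is not in the head, so that value was at most $\theta_i$. Its entry therefore lies in $B$.

*The library.* We keep a library of bands, each with its own pair $(\theta,\sigma^\circ)$. At the start of an epoch, we compute the set $E$ of entries of $B$ that lie in no library band. If $|E|>r^2/q$, we add $B$ to the library and set $E=\emptyset$. We then store $E$ by rows.

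Each addition covers more than $r^2/q$ new entries, so the library always has fewer than $q$ bands. Starting an epoch thus takes $\tilde O(qr^2)$ time, which is $\tilde O(r/q)$ per shift.

A library band is the union of the *layers*
$$\{(i,c):A[i,c]+\sigma^\circ_c=\theta_i-d\},\qquad d=0,\dots,2q^3.$$
There are at most $3q^4$ layers in total. Each is a Boolean matrix that never changes and has an $\tilde O(1)$-time oracle. We keep a $(q^{10},a)$-lister for every stripe of every layer. At all times, an entry of a layer satisfies
$$F[i,c]=(\theta_i-d)+(\sigma_c-\sigma^\circ_c).$$
Hence, within a layer, all rows order their entries by the same *key* $\sigma_c-\sigma^\circ_c$.

*Top.* For each layer, sort $J$ by non-increasing key and cut it into at most $q^5$ chunks of at most $r/q^5$ columns. Call $\mathsf{List}$ on the chunks in order, each time with those rows of $I$ for which fewer than $m$ ones of this layer have been found.

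For each $i\in I$, collect the columns found in all layers, and the columns $c\in J$ with $(i,c)\in E$. Let $L_i$ consist of $m$ collected columns of largest value, or of all of them if there are fewer.

Let $c\in J\setminus L_i$ with $(i,c)\in B$. If $c$ was collected, (1) is immediate. Otherwise $(i,c)$ lies in a layer, and row $i$ was dropped from that layer's calls before the chunk of $c$. So at least $m$ collected columns have value at least $F[i,c]$, and (1) again holds.

*Time and space.* A dense row has more than $m$ ones in its chunk and is then dropped. Each row is therefore dense at most once per layer in a call to $\mathsf{Top}$. The amortized cost of one layer is
$$\tilde O\big(r+q^5\cdot br/q^{10}+b\cdot r/q^5\big)=\tilde O(br/q^5).$$
Summing over $3q^4$ layers and $r/b$ stripes, and adding $|E|\le r^2/q$, gives $\tilde O(r^2/q)$ per sweep.

The construction times of all listers ever created sum to $\tilde O(q^4\cdot q^{10a}r^2)$, which also covers the first epoch. The heads and $E$ take $O(r^2/q)$ words, the library $O(qr)$ words, and compact listers $O(r^2/q^6)$ words. ∎

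If all lists contained the same columns, a few shifts would invalidate every one of them. We therefore limit the *load* of a column, meaning the number of lists that contain it.

**Lemma 4.5** (Balanced selection). *Given $I\subseteq[r]$ and $\kappa\ge b$, one sweep and $O(r^2/q)$ further time produce lists $L_i$ of at most $m$ columns, for $i\in I$, and a set $X$ of columns such that:*

1. *every load is below $2\kappa$;*
2. *$|X|\le|I|m/\kappa$;*
3. *(1) holds whenever $i\in I$, $(i,c)\in B$, and $c\notin X\cup L_i$.*

*Proof.* Process the stripes in order. For each, call $\mathsf{Top}$ on its rows in $I$ and on the columns whose load is still below $\kappa$. One stripe raises a load by at most $b\le\kappa$, which gives the first claim. Let $X$ be the set of columns with final load at least $\kappa$. The loads sum to at most $|I|m$, which gives the second claim. A column outside $X$ took part in every call, which gives the third. The bookkeeping costs $O(r^2/b+rm)=O(r^2/q)$. ∎

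### 4.4 The SRM Data Structure

Put $\Lambda=600a^2$. We call a power of two $g\ge2$ *admissible* if $g^\Lambda\le b$ and $(G,a)$-listers exist for all powers of two $G$ with $2\le G\le g^\Lambda$.

**Theorem 4.6.** *If $g$ is admissible, then SRM has a data structure with worst-case query time $\tilde O(r/g)$, amortized shift time $\tilde O(r/g)$, and construction time $\tilde O(g^\Lambda r^2)$. With compact listers, it keeps $O(r^2/g)$ words and uses $\tilde O(r^2)$ words of temporary space. It is deterministic if the listers are.*

The proof uses two levels of lists. One level is not enough: if all rows have lists and $|X|\le r/g$, Lemma 4.5 allows about $g$ lists to run out per shift, and rescanning those rows is too expensive. Long first-level lists tell us early which few rows are at risk. Those rows receive second-level lists with much smaller loads, and only $O(1/g)$ of these run out per shift.

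#### 4.4.1 Maintained Information

We run two copies of Lemma 4.4, with parameters $q_1=g^4$ and $q_2=g^{40a+1}$. Their list lengths, and the load limits we use with them, are
$$m_1=r/g^{40a},\qquad\kappa_1=gm_1,\qquad m_2=r/q_2^{10a},\qquad\kappa_2=m_2/g.$$
Since $10a(40a+1)+1\le\Lambda$, Lemma 4.4 applies to both copies and $\kappa_1\ge\kappa_2\ge b$.

We divide the shifts into *phases* of length $r/g^3$, and each phase into *rounds* of length $m_1/2$. All lengths are powers of two, so a phase lies within one epoch of each copy. New epochs, phases, and rounds are started, in this order, at construction and immediately after the shift that ends the previous ones.

*At the start of a phase*, we apply Lemma 4.5 to the first copy, with all rows and limit $\kappa_1$. This gives lists $L^1_i$ and a set $X_1$ with $|X_1|\le r/g$.

*At the start of a round*, we call row $i$ *weak* if at least $m_1/2$ columns of $L^1_i$ have been shifted in the current phase. By the load bound, the number of weak rows is at most
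$$\frac{(r/g^3)\cdot2\kappa_1}{m_1/2}=\frac{4r}{g^2}.$$
We apply Lemma 4.5 to the second copy, with the weak rows and limit $\kappa_2$. This gives lists $L^2_i$ and a set $X_2$ with $|X_2|\le4r/g$.

Each column points to the lists that contain it. Each list counts how many of its columns have been shifted since it was created.

#### 4.4.2 Update

A shift of column $c$ is passed to both copies. If it is the first shift of $c$ in the phase, we record $c$ and increment the counters of the first-level lists containing it. If it is the first in the round, we do the same for the second-level lists.

When the counter of $L^2_i$ reaches $m_2$, we *rescan* row $i$: we read it completely and store $m_1$ columns of largest value as $L^3_i$. The lists $L^2_i$ and $L^3_i$ are discarded when the round ends.

The amortized costs per shift are as follows.

- The two copies cost $\tilde O(r/q_1)$, and the counters cost $O(\kappa_1+\kappa_2)$.
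- Starting phases costs $\tilde O(r^2/q_1)/(r/g^3)=\tilde O(r/g)$.
- Starting rounds costs $\tilde O(r^2/q_2)/(m_1/2)=\tilde O(r/g)$.
- The first $k$ shifts of a round make at most $2k\kappa_2$ second-level increments. They therefore cause at most $2k\kappa_2/m_2=2k/g$ rescans, each costing $\tilde O(r)$.

The total is $\tilde O(r/g)$.

#### 4.4.3 Query

The candidates for row $i$ are:

- the columns shifted in the current phase;
- the columns of $X_1$ and $X_2$;
- the output of $\mathsf{Extra}(i)$ in both copies;
- the columns of those lists $L^1_i,L^2_i,L^3_i$ that exist.

There are $O(r/g)$ candidates. We evaluate all of them and return a best one, in $\tilde O(r/g)$ worst-case time.

For correctness, let $c$ be a maximizer of row $i$ that is not a candidate. Then $F[i,c]$ has been constant throughout the phase. By the guarantee of $\mathsf{Extra}$, the entry $(i,c)$ lies in the bands of both copies. We distinguish three cases.

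1. *Row $i$ is not weak in this round.* By Lemma 4.5, $L^1_i$ has $m_1$ columns, each of value at least $F[i,c]$ when the phase began. Fewer than $m_1/2$ of them were shifted in earlier rounds of the phase, and at most $m_1/2$ in this round.
2. *Row $i$ is weak and has not been rescanned in this round.* By Lemma 4.5, $L^2_i$ has $m_2$ columns, each of value at least $F[i,c]$ when the round began. Not all of them have been shifted since.
3. *Row $i$ has been rescanned in this round.* As $c\notin L^3_i$, all $m_1$ columns of $L^3_i$ had value at least $F[i,c]$ at the rescan. At most $m_1/2$ have been shifted since.

In each case, some listed column still has value at least $F[i,c]$. So a maximizer is among the candidates.

#### 4.4.4 Construction Time and Space

Since $(40a+1)(10a+4)\le\Lambda$, the two copies have construction time $\tilde O(g^\Lambda r^2)$. This also covers the first phase and round. With compact listers, the copies keep $O(r^2/q_1)$ words. The lists and their pointers take $O(rm_1)$ words. Both bounds are $O(r^2/g)$, and no step needs more than $\tilde O(r^2)$ temporary words. This proves Theorem 4.6. ∎

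### 4.5 The DSM Data Structure

From now on, $b$ is the largest power of two with $r=b^2\le n^{\min(\alpha,1-\alpha)/4}$.

**Lemma 4.7.** *Let $g\ge\log^3n$ be admissible and put $\gamma=g^{1/3}$. Then DSM has a data structure with worst-case query time $\tilde O(n^\alpha/\gamma)$, amortized update time $\tilde O(n^{1-\alpha}/\gamma)$, and construction time $\tilde O(ng^{\Lambda+1})$. With deterministic compact listers, it is deterministic and uses $O(n)$ space.*

#### 4.5.1 Maintained Information

Let $s=\lceil n^\alpha/\gamma\rceil$ and $t=\lceil n^{1-\alpha}/\gamma\rceil$. We keep the data structures of Section 3 and the leaf colors in DFS order.

*Heavy and light colors.* Initially, $c$ is *heavy* if $f(c)\ge2t$ and *light* otherwise. A light color becomes heavy when its frequency reaches $3t$. A heavy color becomes light when its frequency falls to $t$. There are at most $n/t$ heavy colors, which we keep in a search tree. Each change of status is preceded by at least $t$ changes of that color's frequency since construction or its previous change of status.

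*Records of light colors.* For a light color $c$, we store a record $(x,c,f_x(c))$ for every node $x$ that is a leaf of color $c$ or the LCA of two such leaves that are consecutive in DFS order. All $O(n)$ records are kept in one balanced search tree, ordered by the preorder number of $x$ and augmented with maxima of the third component. A largest record in the subtree of a node $v$ can then be found in $O(\log n)$ time.

This record gives a most frequent light color below $v$. Indeed, no record of $c$ in the subtree exceeds $f_v(c)$. If $f_v(c)>0$, then the LCA of all leaves of color $c$ below $v$ has a record with exactly that value.

*Marked nodes.* On each heavy path, and for each $j\ge1$, we mark the lowest node with at least $js$ leaves, if there is one. The leaf counts of the path tops sum to at most $n(1+\log n)$, so $O(n\log n/s)$ nodes are marked.

If $\lambda(v)\ge s$, we store with $v$ the node $\mu(v)$ marked on its path for $j=\lfloor\lambda(v)/s\rfloor$. It lies in the subtree of $v$, and $\lambda(v)-\lambda(\mu(v))<s$.

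*Tiles.* Consider the matrix with one row per marked node $x$, one column per heavy color $c$, and entries $f_x(c)$. We order the rows path by path, from top to bottom. The marked ancestors of any leaf then form $O(\log n)$ intervals of rows, which we can find in $\tilde O(1)$ time by binary search on each path.

We add zero rows and *free* zero columns so that there are at least $n/t$ columns and both dimensions are multiples of $r$. The numbers of rows and columns are
$$R=O(\gamma n^{1-\alpha}\log n)\qquad\text{and}\qquad K=O(\gamma n^\alpha).$$
We cut the matrix into $r\times r$ tiles and maintain each with Theorem 4.6. The order-statistic tree serves as the oracle. Whenever a tile is built or rebuilt, we charge its full construction time $Z=\tilde O(g^\Lambda r^2)=\tilde O(r^3)$.

#### 4.5.2 Update

A recoloring removes a leaf $x$ from one color and adds it to another. We process these two changes separately. For a change to color $c$, we first update the order-statistic tree and then proceed as follows.

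1. If $c$ is light, recompute its $O(t)$ records.
2. If $c$ is heavy, visit the $R/r$ tiles that meet its column. If all rows of a tile are ancestors of $x$, perform a shift. If none is, do nothing. Otherwise rebuild the tile.
3. If $c$ becomes heavy, delete its records and assign it a free column. If it becomes light, create its records and free its column. In both cases, rebuild the $R/r$ tiles that meet this column.

Between rebuilds, a tile thus changes only through the shifts reported to it, as SRM requires.

Step 1 takes $\tilde O(t)$ time. The shifts of Step 2 take $\tilde O(R/g)=\tilde O(n^{1-\alpha}/\gamma^2)$ amortized time. A tile rebuilt in Step 2 contains an endpoint of one of $O(\log n)$ intervals, so these rebuilds cost $\tilde O(r^3)$. The amortized cost of Step 3 is
$$\tilde O\big(1+RZ/(rt)\big)=\tilde O(\gamma^2r^2)=\tilde O(r^3).$$
Finally, $\gamma r^3\le r^4\le n^{1-\alpha}$. An update therefore takes $\tilde O(n^{1-\alpha}/\gamma)$ amortized time.

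#### 4.5.3 Query

If $\lambda(v)<s$, the candidates are the colors of all leaves below $v$. Otherwise they are:

- a most frequent light color below $v$, if any light color occurs there;
- the colors of the fewer than $s$ leaves below $v$ but not below $\mu(v)$, which form at most two intervals in DFS order;
- the answers of the $K/r$ tiles for row $\mu(v)$, ignoring free columns.

We return a candidate maximizing $f_v$. This takes $\tilde O(s+K/g)=\tilde O(n^\alpha/\gamma)$ time.

For correctness, suppose $\lambda(v)\ge s$ and let $c$ be a mode below $v$. If $c$ is light, the first candidate is also a mode. If $c$ occurs below $v$ outside the subtree of $\mu(v)$, it is itself a candidate. In the remaining case, $c$ is heavy and $f_{\mu(v)}(c)=f_v(c)>0$. The tile containing this entry returns a column of positive value, hence a color $c'$, and
$$f_v(c')\ge f_{\mu(v)}(c')\ge f_{\mu(v)}(c)=f_v(c).$$

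#### 4.5.4 Construction Time and Space

Everything except the tiles is built in $\tilde O(n)$ time and $O(n)$ space. Since $RK=O(\gamma^2n\log n)$, the tiles have total construction time $ZRK/r^2=\tilde O(ng^{\Lambda+1})$. With compact listers, they keep
$$O(RK/g)=O(n\log n/\gamma)=O(n)$$
words, and they share $\tilde O(r^2)=o(n)$ words of temporary space. This proves Lemma 4.7. ∎

*Proof of Theorem 4.1.* Take $a=3$, and let $g$ be the largest power of two with $g^\Lambda\le2^{\eta\sqrt{\log b}}$. By Lemma 4.3, $g$ is admissible with deterministic compact listers. Since $\log b=\Theta(\log n)$, we have $g=2^{\Theta(\sqrt{\log n})}$. Lemma 4.7 now gives the theorem, as $\gamma$ absorbs all polylogarithmic factors. ∎

## 5 Faster OMv Would Improve DSM Further

Matrix multiplication entered Section 4 only through the listers. Building them from an arbitrary OMv algorithm gives a converse to the lower bound of [ZBC+26].

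**Theorem 5.1.** *The following are equivalent for randomized data structures with polynomial construction time and amortized bounds.*

1. *The OMv conjecture is false.*
2. *For every $\alpha\in(0,1)$ there is $\varepsilon>0$ such that DSM admits query time $O(n^{\alpha-\varepsilon})$ and update time $O(n^{1-\alpha-\varepsilon})$.*
3. *For some $x,y\ge0$ with $x+y<1$, DSM admits query time $O(n^x)$ and update time $O(n^y)$.*

*Proof.* *From 1 to 2.* Suppose OMv can be solved in $O(N^{3-\delta})$ time. Let $e=\lceil1/\delta\rceil$ and $a=e+1$. We build a $(G,a)$-lister whenever $N:=G^e\le b$.

Cut $M$ into $N\times N$ blocks. For each block, run $O(\log n)$ independent copies of the OMv algorithm, take bitwise majorities, and restart after every $N$ vectors. On $\mathsf{List}(I,J)$, multiply every block by its part of the indicator vector of $J$. Whenever a product has a one in a row $i\in I$, read the entries of row $i$ that lie in both the block and $J$.

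Since $N^\delta\ge G$, a block spends $\tilde O(N^3+kN^2/G)$ time on $k$ calls. Over all blocks, this is $\tilde O(Nbr+kbr/G)$. In each call, we read at most $|J|$ entries of a dense row and at most $Nr/G^a=r/G$ entries of any other row. This meets Definition 4.2.

The largest power of two $g$ with $g^{e\Lambda}\le b$ is therefore admissible, and $g=n^{\Omega(1)}$. Lemma 4.7 gives the time bounds of statement 2.

To bound the error, consider the execution in which all products are correct. It does not depend on the random bits of the OMv copies, and it involves polynomially many products. The actual execution agrees with it until the first wrong majority. A union bound shows that, with high probability, there is none.

*From 2 to 3.* This is immediate.

*From 3 to 1.* This is the reduction of [ZBC+26, Theorem 4.2]; we check that it tolerates amortization. For a Boolean $n_1\times n_2$ matrix $M$, they build a tree on $\Theta(n_1n_2)$ nodes with distinguished nodes $w_1,\dots,w_{n_1}$. A vector $u$ is loaded by $n_2$ recolorings. Afterwards, each color $j\in[n_2]$ has frequency $i-1+M_{ij}+u_j$ below $w_i$, and all other colors have frequency at most $1$. So $(Mu)_i=1$ iff the mode reported at $w_i$ is some $j$ with $M_{ij}=u_j=1$.

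Put $\alpha=(1+x-y)/2$ and $\varepsilon=(1-x-y)/2$. Cut an $N\times N$ matrix into $O(N^2/\nu)$ blocks with $n_1=\lceil\nu^{1-\alpha}\rceil$ and $n_2=\lceil\nu^\alpha\rceil$. Here $\nu=N^\rho$, and $\rho>0$ is small enough that the construction time for one block is $O(N)$. One product with a block costs $O(n_1\nu^x+n_2\nu^y)=O(\nu^{1-\varepsilon})$ amortized time. The total is $O(N^{3-\rho\varepsilon})$. ∎

**Remark 5.2.** Use the last reduction with a single block. A DSM data structure with construction time $n^{1+o(1)}$ and operation time $\sqrt n/h$ then solves OMv in $N^{2+o(1)}+O(N^3/h)$ time. Hence a saving of $2^{\omega(\sqrt{\log n})}$ in Theorem 4.1 would improve on [LW17].

As with OMv itself [LW17], the remaining barrier is computational. In the cell-probe model, only memory accesses are counted.

**Corollary 5.3.** *For every $\alpha\in(0,1)$ there is $\varepsilon>0$ such that DSM has a deterministic linear-space cell-probe data structure with query cost $O(n^{\alpha-\varepsilon})$ and amortized update cost $O(n^{1-\alpha-\varepsilon})$.*

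*Proof.* The flags in Lemma 4.3 are determined by $I$, $J$, and the stored rectangles. Reading these takes $O(G^2r)=O(br/G)$ probes whenever $G^3\le b$, and Steps 2 and 3 need no other restriction on $G$. So some $g=n^{\Omega(1)}$ is admissible, and Lemma 4.7 applies. ∎

## 6 Why Does FDSM Need Few Colors?

Link-cut updates can gather any collection of disjoint subtrees under one node. This is enough to encode *Orthogonal Vectors* (OV): given two sets of $N$ vectors in $\{0,1\}^d$, decide whether some pair, one from each set, has inner product zero. The proof follows the usual pattern of such reductions for dynamic problems [AV14].

**Theorem 6.1.** *Let $0<\varepsilon<\beta\le1$. Suppose an FDSM data structure with polynomial construction time supports queries and link-cut updates in $O(n^{\beta-\varepsilon})$ amortized time whenever $|\Delta|\le n^\beta$. Then OV can be solved in $N^{2-\delta}d^{O(1)}$ time for some $\delta>0$. If the data structure is combinatorial, then Conjecture 3.4 is false.*

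*Proof.* Let the construction time be $O(n^C)$ with $C\ge1$, and put $h=\lceil N^{\beta/(2C)}\rceil$. Split the first set into groups of $h$ vectors, repeating vectors if necessary.

*Construction.* For a group $x_1,\dots,x_h$, build a tree with $h$ colors. The root has a child $p$ with one leaf of each color. For every coordinate $j$ in which some $x_i$ is zero, the root also has a child $u_j$. It has one leaf of color $i$ for each $i$ with $x_i[j]=0$. Add leaves below the root until there are $n=\lceil h^{1/\beta}\rceil(2d+3)$ nodes. Then $|\Delta|=h\le n^\beta$.

*Queries.* For a vector $y$ of the second set, move every existing $u_j$ with $y[j]=1$ under $p$. Now
$$f_p(i)=1+\|y\|_1-\langle x_i,y\rangle,$$
so a mode at $p$ minimizes the inner product with $y$. Query $p$, test the reported vector, and undo the moves. No internal node ever becomes a leaf.

*Running time.* The total time is
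$$O\big((N/h)(n^C+Nd\,n^{\beta-\varepsilon})\big)=O\big(N^{3/2}d^C+N^{2-\varepsilon/(2C)}d^2\big).$$

*Cliques.* Take a graph on $\nu$ vertices. For each $j$-clique $Q$, put its indicator vector in the first set. In the second set, put the indicator vector of the vertices that are not common neighbors of $Q$; these include $Q$ itself. An orthogonal pair exists iff the graph has a $2j$-clique. Here $N\le\nu^j$ and $d=\nu$, so we detect $2j$-cliques in $\nu^{(2-\delta)j+O(1)}$ time. For a large constant $j$, this is $O(\nu^{2j-1})$. Both reductions are combinatorial. ∎

**Corollary 6.2.** *Under Conjecture 3.4, combinatorial FDSM data structures with polynomial construction time need $n^{1-o(1)}$ amortized time per operation. For every fixed $\beta\in(0,1]$, they need $n^{\beta-o(1)}$ time when $|\Delta|\le n^\beta$.*

This matches the $\tilde O(|\Delta|)$ upper bound of [ZBC+26]. It uses the conjecture for all constants $k$, whereas their $n^{2/3-o(1)}$ bound needs only $k=4$.

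## 7 Conclusion

The query–update product for DSM can be reduced to $n/2^{\Omega(\sqrt{\log n})}$ deterministically and in linear space. It can be reduced to $n^{1-\Omega(1)}$ exactly if the OMv conjecture fails. We leave open whether Theorem 4.1 holds with worst-case update time, with linear construction time, or without fast matrix multiplication.
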